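# Optimal Rates for Learning Commitments Against Calibrated Agents

Claude

*Autonomous unpublished manuscript*

## Abstract

In a *Calibrated Stackelberg Game* (CSG), a principal repeatedly faces an agent with unknown payoffs who best responds to calibrated forecasts of her strategy. Haghtalab, Podimata and Yang showed that she can approach the Stackelberg value. Against an adaptively calibrated agent with known rate $r(t)\approx t^{-1/2}$, their average regret is about $T^{-1/28}$.

We show that the optimal regret is $\Theta(\sqrt{k\,r(T)/\rho})$, which is about $T^{-1/4}$ in this case. Here $k$ is the number of agent actions and $\rho$ is the inradius of the optimal best-response polytope. Our algorithm is deterministic, knows neither $r$ nor $\rho$, and needs only non-adaptive calibration. The lower bound holds even for a principal who knows the game. For almost every game we also determine the exact leading constant. Finally, we prove a separation between adaptive and non-adaptive calibration when the horizon is unknown.

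## 1 Introduction

In a Stackelberg game, a principal commits to a mixed strategy and an agent best responds. The most that the principal can earn this way is the Stackelberg value $V^\star$. Haghtalab, Podimata and Yang [HPY] introduced a repeated version in which the agent must act before seeing the principal's strategy. He forecasts it and best responds to the forecast, and his forecasts are only assumed to be calibrated.

The main theorem of [HPY] says that the principal's optimal long-run utility is $V^\star$, even if she does not know the agent's payoffs. Suppose that the calibration error is $r(t)=t^{-\beta}$ on every window of $t$ rounds. Their Theorem 3.2 then bounds her average regret by about $T^{-\beta/14}$.¹ The algorithm must know $r$ and the radius of a ball inside the optimal best-response polytope. No matching lower bound is given.

¹ We follow their proof, which writes the rate as $t^{-1/\beta}$. Their statement writes it as $t^{-\beta}$. Under either reading the bound is no better than $T^{-1/14}$.

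### 1.1 Our results

**Q1. How fast can the principal approach the Stackelberg value?**

We call a rate *polynomial* if $r(t)=A_T\,t^{-\beta}$ with $0<\beta\le 1/2$ and $1\le A_T\le T^{o(1)}$. The forecaster of [HPY] has a polynomial rate with $\beta=1/2$.

**Theorem 1.1** (Informal version of Theorems 3.1, 4.2 and 5.1). *For polynomial rates, the minimax average regret is $\Theta(\sqrt{k\,r(T)/\rho})$ as $T\to\infty$. For almost every game $G$, the optimal regret is*
$$(\kappa(G)+o(1))\sqrt{r(T)}$$
*for an explicit constant $\kappa(G)$. Both statements hold whether or not the principal knows the agent's payoffs.*

So learning the agent's payoffs is free to first order. The leading term also replaces an inverse volume in [HPY] by a square root of the radius. A lower-order term is exponential in the size of the game, and some such term is unavoidable (Proposition 4.3).

**Q2. What must the principal know about the agent's calibration?**

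[HPY] raise the need to know $r$ as a direction for future work. They also give an example suggesting that adaptive calibration, which holds on all windows, helps more than calibration on prefixes, but they prove no formal separation.

**Theorem 1.2** (Informal version of Corollary 3.2 and Proposition 6.1). *The optimal rate is attainable without knowing $r$, provided that the horizon is known or the agent is adaptively calibrated. If neither holds, no principal has polynomially decaying regret against all polynomial rates.*

We also do not assume that the optimal polytope contains a ball. In every game, our algorithm converges to the best value over full-dimensional polytopes, and no principal can guarantee more.

### 1.2 Related work

**Playing against learning agents.** Deng, Schneider and Sivan [DSS] showed that $V^\star$ is the right benchmark against no-swap-regret agents. For a *known* game and a known regret bound, Lin and Chen [LC] showed that the principal's worst-case loss is of the order of the square root of the agent's average regret. The square root in our bounds has the same origin. Their lower bound chooses a no-regret agent for each principal, whereas ours uses one adaptively calibrated agent against all principals.

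For unknown games, Brown, Schneider and Vodrahalli [BSV] simulate best-response queries by repetition, as do [HPY] and we. Zhang, Ma and Mazumdar [ZMM] obtain a square-root bound when good estimates of the polytopes are supplied, and construct such estimates for particular learners. They also prove an impossibility result for general no-regret agents, and Proposition 6.1(b) uses a similar two-game argument. Ananthakrishnan, Dagan and Yang [ADY] study local optima against mean-based agents.

**Learning from best responses.** Commitments can be learned from exact best responses [LCM, PSTZ, BBC+], with exponentially many queries in the worst case [PSTZ]. We borrow three ideas from this literature:

- certifying a polytope by querying its vertices [PSTZ, BBC+];
- cutting planes in the space of unknown constraints [BCZ];
- the goal of labelling a dense subset of the simplex [GM].

Our exploration differs in tolerating errors of unknown size, with only a linear loss in accuracy.

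**Calibration as multi-objective learning.** Our lower-bound agent follows the minimax approach to calibration in [HJZ, HPY], with the multiplicative update of [CMS] applied to intervals as in [DGS]. We add the principal's utility as one more objective. The resulting value is an analogue of the robust Stackelberg value of [GHWX].

## 2 Model & Preliminaries

### 2.1 Games and calibration

The principal has $m\ge2$ actions and the agent has $k\ge2$. Let $\Delta\subset\mathbb R^m$ be the simplex of principal strategies. The utilities $U_P(h,y)$ and $U_A(h,y)$ are linear in $h$, and $U_P\in[0,1]$ on $\Delta$. The principal knows $U_P$ but not $U_A$. The best-response polytope of action $y$ is
$$P_y=\{p\in\Delta: U_A(p,y)\ge U_A(p,j)\text{ for all }j\}.$$

We assume that no two agent actions have identical payoff vectors for the agent. Some such assumption is needed, since he could always choose the twin that is worse for the principal. If ties are broken by a fixed order, a lower-ranked twin is never played and can be treated as strictly dominated.

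In round $t$, the principal chooses $h_t\in\Delta$. Simultaneously, the agent chooses a forecast $p_t\in\Delta$ and an action $y_t$ with $p_t\in P_{y_t}$. She then observes $y_t$, and he observes $h_t$. The *bias* of action $y$ on an interval $I$ of rounds is
$$b_y(I)=\Big\|\sum_{t\in I:\,y_t=y}(h_t-p_t)\Big\|_\infty .$$

**Definition 2.1.** A *rate* is a positive nonincreasing function $r$ such that $t\,r(t)$ is nondecreasing. A play is *$r$-calibrated* if $b_y([1,t])\le t\,r(t)$ for all $y$ and all $t\le T$. It is *adaptively $r$-calibrated* if $b_y(I)\le |I|\,r(|I|)$ for all $y$ and all intervals $I\subseteq[1,T]$.

These are the notions of [HPY], with their additive $\varepsilon$ absorbed into $r$. Under randomized tie-breaking they weight rounds by the probability of playing $y$. By Azuma's inequality, this changes the rate by $O(\sqrt{\log(mkT/\delta)/t})$ with probability $1-\delta$. Our upper bounds hold on *every* calibrated play, so they inherit the agent's success probability.

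Write $\operatorname{dist}$ for $\ell_\infty$ distance. Suppose that $y$ is played $n_y$ times in $I$, and let $\bar h_y$ be the principal's average strategy in those rounds. The average forecast in those rounds lies in $P_y$, so
$$n_y\operatorname{dist}(\bar h_y,P_y)\le b_y(I).\tag{1}$$
On an $r$-calibrated play, the triangle inequality gives
$$b_y(I)\le 2t\,r(t)\qquad\text{for all intervals }I\subseteq[1,t].\tag{2}$$

### 2.2 The benchmark

Let $B=\{z:\sum_i z_i=0,\ \|z\|_\infty\le1\}$. The *depth* of a point $h$ in a polytope $K\subseteq\Delta$ is the largest $\theta$ with $h+\theta B\subseteq K$. The *radius* of $K$ is the largest depth of its points. An action $y$ is *solid* if $P_y$ has positive radius. The polytopes of solid actions cover $\Delta$.

A point of positive depth in $P_y$ lies in no other $P_j$. Otherwise $U_A(\cdot,y)-U_A(\cdot,j)$ would have an interior minimum of value zero, and so would vanish identically. Hence
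$$h+\theta B\subseteq P_y\quad\Longrightarrow\quad\operatorname{dist}(h,P_j)\ge\theta\ \text{ for all }j\ne y.\tag{3}$$

Define
$$V^\star=\max_y\max_{h\in P_y}U_P(h,y),\qquad V^\circ=\max_{y\text{ solid}}\max_{h\in P_y}U_P(h,y),\qquad \mathrm{Reg}_T=V^\circ-\frac1T\sum_{t=1}^TU_P(h_t,y_t).$$
Let $(h^\circ,y^\circ)$ attain $V^\circ$, and let $\rho\in(0,1]$ be the radius of $P_{y^\circ}$.

[HPY] assume that a polytope attaining $V^\star$ contains a Euclidean ball of radius $\eta$. In that case $V^\circ=V^\star$, and we may take $\rho\ge\eta/\sqrt m$.

## 3 Principal's Learning Algorithm

The algorithm has a block length $\ell\in\mathbb N$ and a resolution $s_0\in[1/T,1]$. Their *default* values are $\ell=\lceil T^{2/3}\rceil$ and $s_0=1/T$. Set
$$N=\binom{\lfloor m/2\rfloor+k}{k},\qquad M=\Big\lceil3m\ln\frac4{s_0}\Big\rceil,\qquad R=2mM\binom k2\Big(1+\Big\lfloor\log_2\frac1{s_0}\Big\rfloor\Big),$$
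and let $Q=2kN(R+1)=O(m^2k^3N\log^2(2/s_0))$.

**Theorem 3.1.** *Run Algorithm 1 and then Algorithm 2. In every game, for every rate $r$, and on every $r$-calibrated play,*
$$\mathrm{Reg}_T\le17\sqrt{\frac{k\,r(T)}{\rho}}+\frac{2000\,m^2k^3(\bar r+s_0)}{\rho^3}+\frac{Q\ell}{T},$$
*where $\bar r=2Q\,r(Q\ell)$. If the play is adaptively $r$-calibrated, we may take $\bar r=r(\ell)$.*

**Corollary 3.2.** *Fix $m$, $k$ and $\rho$.*

*(a) With the default parameters, for every polynomial rate,*
$$\mathrm{Reg}_T\le17\sqrt{k\,r(T)/\rho}+T^{-2\beta/3+o(1)}=(17+o(1))\sqrt{k\,r(T)/\rho}.$$

*(b) Let $r$ be any rate with $\epsilon=r(T)\in[1/T,1]$, and let $\beta\in(0,1]$ be such that $t^\beta r(t)$ is nondecreasing. With $\ell=\lceil T\epsilon^{1/(1+\beta)}\rceil$ and $s_0=\epsilon$,*
$$\mathrm{Reg}_T\le17\sqrt{k\epsilon/\rho}+O\big(\epsilon^{1/(1+\beta)}\log^2(2/\epsilon)\big).$$

*Proof.* In (a), $Q=O(\log^2T)$, so $\bar r=T^{-2\beta/3+o(1)}$ and $Q\ell/T=T^{-1/3+o(1)}$. In (b), $r(Q\ell)\le r(\ell)\le\epsilon(T/\ell)^\beta\le\epsilon^{1/(1+\beta)}$. ∎

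Every rate qualifies for (b) with $\beta=1$.

**Proof overview.** Keeping a margin $\theta$ from the other polytopes costs about $\theta/\rho$ per round. It limits the frequency of unwanted responses to about $k\,r(T)/\theta$. Balancing these gives the leading term. The difficulty is to locate the polytopes more accurately than this margin, when we know neither the margin nor the size of the errors in our observations. Algorithm 1 adapts to the errors, and Algorithm 2 adapts to the margin.

### 3.1 Exploration

To *query* $h$ is to play it for $\ell$ rounds. The *answer* is the agent's most frequent action in those rounds.

> **Algorithm 1 (Explore).** For each pair $i<j$ of agent actions, maintain:
>
> - a width $s_{ij}$, initially $s_0$;
> - one of the $2m$ facets of the cube $[-1,1]^m$, taken in a fixed order;
> - a convex subset $S_{ij}$ of that facet, initially the whole facet, with centroid $w_{ij}$.
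>
> At a point $h$, say that $i$ *beats* $j$ if $\langle w_{ij},h\rangle\ge s_{ij}$, and that $j$ beats $i$ if $\langle w_{ij},h\rangle\le-s_{ij}$. Let $K_y$ be the set of $h\in\Delta$ at which $y$ beats all other actions. A query is a *refutation* if its answer is beaten at the queried point. Repeat:
>
> 1. If there is a point at which every action is beaten, query it. Otherwise, query the vertices of $K_1,\dots,K_k$ until a refutation occurs. If none occurs, return $K_1,\dots,K_k$.
> 2. Let $h$ be the refuting point. Let $i<j$ be a pair formed by its answer and an action that beats the answer. With $\sigma=\operatorname{sign}\langle w_{ij},h\rangle$, cut $S_{ij}$ down to $\{v\in S_{ij}:\sigma\langle v-w_{ij},h\rangle\le0\}$.
> 3. If this pair has had $M$ cuts on its current facet, reset $S_{ij}$ to the next facet. After the last facet, double $s_{ij}$ and return to the first facet.

Let $\zeta=16m^2k^3(\bar r+s_0)$. The principal does not know $\zeta$.

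**Lemma 3.3.** *Algorithm 1 makes at most $Q$ queries and returns pairwise disjoint polytopes. Suppose that the play is calibrated as in Theorem 3.1, that $Q\ell\le T$, and that $\zeta\le2$. Then:*

- **(P1)** *every point of $K_y$ is within $\ell_1$ distance $\zeta$ of $P_y$;*
- **(P2)** *every point of $\Delta$ is within $\ell_1$ distance $\zeta$ of $\bigcup_yK_y$.*

The proof is in Appendix A. These two properties imply that depths are estimated accurately.

**Lemma 3.4.** *Assume (P1) and (P2), and let $\theta\ge0$.*

*(a) If $h+(\theta+\zeta)B\subseteq K_y$, then $h+\theta B\subseteq P_y$.*

*(b) If $h+(\theta+4\zeta)B\subseteq P_y$, then $h+\theta B\subseteq K_y$.*

*Proof.* For compact convex sets, $X+\zeta B\subseteq Y+\zeta B$ implies $X\subseteq Y$, as one sees by comparing support functions. Part (a) follows because $K_y\subseteq P_y+\zeta B$.

For (b), take $x\in h+(\theta+\zeta)B$. By (P2), $x$ is within $\zeta$ of some $K_j$, and so by (P1) it is within $2\zeta$ of $P_j$. Since $x$ has depth at least $3\zeta$ in $P_y$, (3) forces $j=y$. Thus $h+\theta B+\zeta B\subseteq K_y+\zeta B$, and we cancel $\zeta B$. ∎

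### 3.2 Commitment

> **Algorithm 2 (Commit by doubling).** For $\lambda=1/T,\,2/T,\,4/T,\dots$:
>
> 1. Call $y$ *eligible* if $K_y$ has radius at least $\lambda$. If no action is eligible, play arbitrarily until the end.
> 2. Let $\hat V_\lambda$ be the maximum of $U_P(h,y)$ over eligible $y$ and $h\in K_y$.
> 3. Among such pairs with $U_P(h,y)\ge\hat V_\lambda-\lambda$, choose $(h,y)$ to maximize the depth of $h$ in $K_y$.
> 4. Play $h$ until the agent has responded $\lambda T$ times with actions other than $y$.

*Proof of Theorem 3.1.* We may assume that $Q\ell\le T$, since otherwise the bound exceeds $1$. Let
$$\lambda^*=\max\Big\{\sqrt{8k\,r(T)/\rho},\ 20\zeta/\rho\Big\}.$$
If $\lambda^*>\rho/4$, then $128k\,r(T)>\rho^3$ or $80\zeta>\rho^2$. As $\zeta\ge2k\,r(T)$, both cases give $124\zeta/\rho^3>1$, and the bound is trivial. So assume that $\lambda^*\le\rho/4$. In particular $\zeta\le\rho^2/80$, and Lemma 3.3 applies.

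*Every early stage has a good value.* Let $c$ have depth $\rho$ in $P_{y^\circ}$, and put $h(u)=(1-u)h^\circ+uc$ for $u\in[0,1]$. By convexity, $h(u)$ has depth at least $u\rho$ in $P_{y^\circ}$. Also $U_P(h(u),y^\circ)\ge V^\circ-u$.

By Lemma 3.4(b), $K_{y^\circ}$ contains $h(4\zeta/\rho)$ and has radius at least $\rho-4\zeta\ge2\lambda^*$. Therefore, in every stage with $\lambda\le2\lambda^*$, the action $y^\circ$ is eligible and
$$\hat V_\lambda\ge V^\circ-4\zeta/\rho.\tag{4}$$

*The stage with $\lambda\in[\lambda^*,2\lambda^*)$ never ends.* Such a value of $\lambda$ exists because $\lambda^*\ge1/T$. Since $\lambda>\zeta$, Lemma 3.4(a) shows that all eligible actions are solid. By (P1), $\hat V_\lambda\le V^\circ+\zeta$.

The point $h(\lambda/2)$ has value at least $V^\circ-\lambda/2\ge\hat V_\lambda-\lambda$, and its depth in $K_{y^\circ}$ is at least $\lambda\rho/2-4\zeta$. The chosen point $h$ is at least as deep in $K_y$. Its depth in $P_y$ is therefore at least $\lambda\rho/2-5\zeta\ge\lambda\rho/4$. By (1), (2) and (3), the number of responses other than $y$ in this stage is at most
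$$(k-1)\,\frac{2T\,r(T)}{\lambda\rho/4}<\lambda T.$$

*Adding the losses.* Exploration loses at most $Q\ell$. Unwanted responses, summed over all stages, number at most $4\lambda^*T$. By (4), every other round loses at most $2\lambda^*+4\zeta/\rho$. Hence
$$\mathrm{Reg}_T\le\frac{Q\ell}T+6\lambda^*+\frac{4\zeta}\rho\le\frac{Q\ell}T+17\sqrt{\frac{k\,r(T)}\rho}+\frac{124\,\zeta}\rho .$$
Substituting the value of $\zeta$ completes the proof. ∎

## 4 Forecasting Algorithm for the Lower Bounds

We now construct an agent who is calibrated against every principal and uses his permitted bias to lower her utility. For $\epsilon\ge0$, define
$$W(\epsilon)=\sup_{h\in\Delta}\ \min_q\ \sum_yq_y\,U_P(h,y),$$
where $q$ ranges over the distributions on solid actions with $q_y\operatorname{dist}(h,P_y)\le\epsilon$ for all $y$. Choosing a solid best response to $h$ shows that $W(\epsilon)\le V^\circ$.

Throughout this section, $T\ge2$, $\delta\in(0,1)$ and $L=\ln(3mkT^2/\delta)$. The principal may be randomized and may know both the game and the agent's algorithm.

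**Theorem 4.1.** *For every game and every $\epsilon\in[0,1/2]$, there is an agent with the following property. Against every principal, with probability at least $1-\delta$, the play is adaptively calibrated with rate $\epsilon+5\sqrt{L/t}$, and*
$$\frac1T\sum_{t=1}^TU_P(h_t,y_t)\le W(\epsilon)+4\sqrt{L/T}.$$

In particular, no principal can guarantee more than $V^\circ+o(1)$. So $V^\star$ is attainable exactly when $V^\star=V^\circ$.

*Proof.* Choose a finite set $\mathcal F$ of forecasts that consists of a $1/T$-net of each solid polytope, made of points of positive depth. Each $p\in\mathcal F$ has a unique best response $y(p)$, so tie-breaking plays no role. Consider the following $2mk+1$ objectives, where $i\in[m]$ and $\sigma=\pm1$:
$$f_{y,i,\sigma}(h,p)=\sigma\,\mathbf 1\{y(p)=y\}(h^{(i)}-p^{(i)})-\epsilon-\tfrac1T,\qquad f_0(h,p)=U_P(h,y(p))-W(\epsilon).$$
Here $h^{(i)}$ denotes the $i$th coordinate. Each objective is affine in $h$ and takes values in $[-2,1]$.

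For every $h$, some distribution on $\mathcal F$ makes all objectives nonpositive in expectation. Indeed, take a minimizing $q$ in the definition of $W$. With probability $q_y$, forecast a point of $\mathcal F\cap P_y$ within $\operatorname{dist}(h,P_y)+1/T$ of $h$.

For each interval $I$ and objective $f$, define
$$\nu_I=\min\Big\{\tfrac14,\tfrac12\sqrt{L/|I|}\Big\},\qquad Z_t^{I,f}=\prod_{s\in I,\ s\le t}\big(1+\nu_If(h_s,p_s)\big)>0.$$
By the minimax theorem, in round $t$ there is one distribution on $\mathcal F$ such that
$$\mathbb E_p\sum_{I\ni t}\sum_f\nu_IZ_{t-1}^{I,f}f(h,p)\le0\qquad\text{for all }h\in\Delta.$$
The agent draws $p_t$ from it. Then $\sum_{I,f}Z_t^{I,f}$ is a nonnegative supermartingale with initial value at most $3mkT^2$. By Markov's inequality, with probability at least $1-\delta$, every $Z_T^{I,f}$ is at most $e^L$.

On this event, the inequality $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$ gives
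$$\sum_{s\in I}f(h_s,p_s)\le L/\nu_I+4\nu_I|I|=4\sqrt{L|I|}\qquad\text{when }|I|\ge4L.$$
The bound $4\sqrt{L|I|}$ is trivial for shorter intervals. Since $|I|/T\le\sqrt{L|I|}$, both claims follow. ∎

**Theorem 4.2.** *Let $m\ge3$, $k\ge2$ and $0<\rho\le1/(2m)$. Let $r$ be a rate with $r(T)\le1$ and $r(t)\ge10\sqrt{L/t}$ for all $t\le T$. There are a game whose optimal polytope has radius at least $\rho$, and an agent, with the following property. Against every principal, with probability at least $1-\delta$, the play is adaptively $r$-calibrated and*
$$\mathrm{Reg}_T\ge\tfrac1{10}\min\Big\{1,\sqrt{k\,r(T)/\rho}\Big\}.$$

*Proof.* Choose $4\rho=\xi_1<\dots<\xi_{k-1}\le5\rho$, and set
$$U_A(h,j)=\sum_{i<j}\big(h^{(2)}-\xi_ih^{(3)}\big),\qquad U_P(h,j)=h^{(1)}\,\mathbf 1\{j=1\}.$$
The polytopes are the wedges between the hyperplanes $h^{(2)}=\xi_ih^{(3)}$. All are solid, $P_1=\{h^{(2)}\le4\rho h^{(3)}\}$, and $V^\circ=V^\star=1$.

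Let $c^{(i)}=\rho$ for $i\ne3$, with the remaining mass on coordinate 3. Points of $c+\rho B$ are nonnegative and have $h^{(2)}\le2\rho$ and $h^{(3)}\ge1/2$. So $P_1$ has radius at least $\rho$.

We bound $W(\epsilon)$ for $\epsilon=r(T)/2$. If $h\notin P_1$, a best response gives the principal utility $0$. If $h\in P_1$, put $x=1-h^{(1)}$. Continuously moving mass $5\rho h^{(3)}$ from coordinate 3 to coordinate 2 meets every wedge. Thus $\operatorname{dist}(h,P_j)\le5\rho x$ for all $j$. We may therefore spread total probability
$$\pi=\min\{1,(k-1)\epsilon/(5\rho x)\}$$
evenly over the actions $2,\dots,k$, with $\pi=1$ if $x=0$. The principal's utility is then $(1-x)(1-\pi)\le1-\max\{x,\pi\}$. Consequently,
$$1-W(\epsilon)\ge Y:=\min\Big\{1,\sqrt{k\,r(T)/(20\rho)}\Big\}.$$

The agent of Theorem 4.1 has rate $\epsilon+5\sqrt{L/t}\le r(t)$. Since $k/(20\rho)\ge0.6$, we have $Y\ge\frac34r(T)$, and hence $4\sqrt{L/T}\le\frac25r(T)\le\frac8{15}Y$. The regret is at least $\frac7{15}Y$, and $7/(15\sqrt{20})>1/10$. ∎

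The next proposition shows that the lower-order terms in Theorem 3.1 cannot be polynomial in the size of the game. It is the analogue for CSGs of the query lower bound of [PSTZ], and it is proved in Appendix C.

**Proposition 4.3.** *Let $d=\min\{k-1,\lfloor m/2\rfloor\}$ and $T\le\frac12\lfloor m/d\rfloor^d$. For every principal who does not know $U_A$, there are a game with $V^\circ=1$ and $\rho\ge1/(4d^2m)$, and an agent, such that she earns nothing with probability at least $1/2$. The agent is adaptively calibrated with rate $10\sqrt{L/t}$, with probability at least $1-2\delta$.*

When $k=O(m)$, this threshold is $N^{\Omega(1)}$.

## 5 The Exact Constant

Call a game *generic* if every nonempty $P_y$ is solid and a unique pair $(h^\star,y^\star)$ attains $V^\star$. Lebesgue-almost every game is generic (Appendix B).

Let $J$ be the set of best responses to $h^\star$ other than $y^\star$. For $j\in J\cup\{y^\star\}$, let $C_j$ be the cone generated by $P_j-h^\star$. For $j\in J$ and a direction $z$, define
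$$g(z)=-U_P(z,y^\star),\qquad a_j=V^\star-U_P(h^\star,j)>0,\qquad d_j(z)=\operatorname{dist}(z,C_j).$$
Moving from $h^\star$ by $z$ costs $g(z)$ and buys a margin $d_j(z)$ against action $j$. Each play of $j$ costs about $a_j$. Set
$$\kappa(G)=2\Bigg(\inf_{z\in C_{y^\star},\ g(z)=1}\ \sum_{j\in J}\frac{a_j}{d_j(z)}\Bigg)^{1/2}.$$
This constant is finite, and it is positive unless $J=\emptyset$. For example, let $m=k=2$, $U_A(h,y)=h^{(y)}$ and $U_P(h,y)=h^{(1)}\mathbf 1\{y=2\}$. Then $\kappa=\sqrt2$.

**Theorem 5.1.** *Fix a generic game $G$ and a polynomial rate $r(t)=A_Tt^{-\beta}$, and let $T\to\infty$.*

*(a) Run Algorithm 1 with the default parameters, and then Algorithm 3. Uniformly over $r$-calibrated plays,*
$$\mathrm{Reg}_T\le(\kappa(G)+o(1))\sqrt{r(T)}.$$

*(b) Suppose that $A_T/\sqrt{\log(T/\delta)}\to\infty$. There is an agent such that, against every principal and with probability at least $1-\delta$, the play is adaptively $r$-calibrated and*
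$$\mathrm{Reg}_T\ge(\kappa(G)-o(1))\sqrt{r(T)}.$$

Doubling loses a constant factor, so part (a) needs a different commitment rule. The principal instead keeps her sacrifice of utility equal to a moving average of her recent losses. At the optimal margin these two quantities are equal, so the rule finds that margin without knowing $r$.

> **Algorithm 3 (Commit by feedback).** Set $\tau=1/\ln T$ and $\alpha=T^{-1/2}$. If all $K_y$ are empty, play arbitrarily. Otherwise:
>
> 1. Let $(\hat h,\hat y)$ maximize $U_P(h,y)$ subject to $h\in K_y$, and let $\hat V$ be its value. Put $\hat a_j=\max\{0,\hat V-U_P(\hat h,j)\}$.
> 2. Among points $c\in K_{\hat y}$ with $U_P(c,\hat y)\ge\hat V-\tau$, choose one that minimizes $\Phi(c)=\sum_{j\ne\hat y}\hat a_j/\operatorname{dist}(c,K_j)$. Empty sets contribute $0$.
> 3. Start with $x_t=0$. In each remaining round, set $\theta_t=\min\{x_t,\tau\}$ and play $h_t=\hat h+(\theta_t/\tau)(c-\hat h)$. Then set $u_t=\hat a_{y_t}$ and $x_{t+1}=x_t+\alpha(u_t-x_t)$.

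The proof of Theorem 5.1 is in Appendix B.

## 6 Separation Between Adaptive and Non-Adaptive Agents

When $T$ is known, the preceding results show that adaptive calibration does not improve the leading term. It does help a *horizon-free* principal, whose strategy does not depend on $T$.

Consider two $2\times2$ games with $U_P(h,1)=h^{(1)}/2$ and $U_P(h,2)=1$. In $G_0$, action 1 is strictly dominant for the agent, so $V^\circ=1/2$. In $G_1$, $U_A(h,y)=h^{(y)}$, so $V^\circ=1$. In $G_0$, the agent who forecasts $p_t=h_{t-1}$ has bias at most $1$ on every interval.

**Proposition 6.1.**

*(a) There is a horizon-free principal with the following guarantee in every game and for every polynomial rate. If the first $T$ rounds are adaptively $r$-calibrated, then $\mathrm{Reg}_T=O(\sqrt{k\,r(T)/\rho})$ as $T\to\infty$.*

*(b) Suppose that a horizon-free principal has expected regret $O(T^{-a})$ in $G_0$ against the agent above. Let $0<\beta<\min\{a,1/2\}$. Then in $G_1$ there is an agent against whom, with probability at least $1/2$, $\mathrm{Reg}_T\ge1/2$ for all $T$. Against every principal, this agent is calibrated on all prefixes at rate $O(t^{-\beta})$, with probability at least $1-\delta$.*

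*Proof.* (a) Restart Algorithms 1 and 2, with default parameters, on epochs of lengths $1,2,4,\dots$. Each epoch is adaptively $r$-calibrated. The proof of Theorem 3.1 bounds the positive parts of the losses, so it also covers the unfinished last epoch. The cumulative bounds of the epochs sum geometrically.

(b) Run the principal against the constant response 1, and let $S_t=\sum_{s\le t}h_s^{(2)}$. Her regret in $G_0$ is $S_T/(2T)$, so $\mathbb E S_T=O(T^{1-a})$. Apply Markov's inequality at the powers of two and take a union bound. This gives a constant $A$ such that, with probability at least $1/2$,
$$S_t\le At^{1-\beta}\qquad\text{for all }t.\tag{5}$$

In $G_1$, let the agent forecast $(1,0)$, and so play 1, until (5) first fails. Afterwards he runs the agent of Theorem 4.1 with $\epsilon=0$ on epochs of length $2^i$, $i\ge1$, with failure probabilities $\delta/2^i$. With probability at least $1-\delta$, his bias at every time $t$ is at most
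$$At^{1-\beta}+1+O\big(\sqrt{t\log(t/\delta)}\big)=O(t^{1-\beta}).$$
With probability at least $1/2$ he plays 1 forever, and the principal earns at most $1/2$ per round. ∎

## 7 Discussion and Future Directions

These results determine the first-order regret in finite CSGs. Three questions remain.

**Lower-order terms and computation.** We have not optimized the last two terms of Theorem 3.1. When $k$ is very large, $N$ can exceed the inverse-volume factor in [HPY]. Algorithm 1 computes centroids and enumerates vertices, and we make no claim of polynomial running time.

**Non-generic games.** Theorems 3.1 and 4.1 cover these games, but Theorem 5.1 does not. Lower-dimensional polytopes are one obstacle, since the agent can hide them during exploration and use them later.

**Continuous games.** Our exploration relies on polyhedral best-response regions. We do not address the optimal rate in the continuous model of [HPY].

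## Appendix A: Proof of Lemma 3.3

We use two classical results.

- **Grünbaum's inequality** [Grü]. A hyperplane through the centroid of a convex body leaves at least a $1/e$ fraction of its volume on each side.
- **The upper bound theorem** [McM]. A $d$-dimensional polytope with at most $d+k$ facets has at most $\binom{\lfloor d/2\rfloor+k}{k}+\binom{\lceil d/2\rceil-1+k}{k}$ vertices.

**Number of queries.** A cut through the centroid preserves positive volume within the facet, so the centroids are well defined. They satisfy $\|w_{ij}\|_\infty=1$. A pair with $s_{ij}>1$ is never cut, because neither of its actions beats the other anywhere. So there are at most $R$ cuts. Every execution of step 1 except the last ends in a refutation, so step 1 runs at most $R+1$ times.

Each $K_y$ is defined by $(m-1)+k$ inequalities in an affine space of dimension $m-1$. If it has dimension $d$, then at least $m-1-d$ of these hold with equality throughout $K_y$, which leaves at most $d+k$ facets. So $K_y$ has at most $2N$ vertices, and the algorithm makes at most $Q$ queries. The sets $K_y$ are disjoint because all widths are positive.

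**Accuracy of answers.** During a query, every action has bias at most $\ell\bar r$. This follows from (2), or directly from adaptive calibration. The answer $y$ is played at least $\ell/k$ times. By (1), the queried point is within $\ell_1$ distance
$$\gamma:=mk(\bar r+s_0)$$
of $P_y$. Note that $\zeta=16mk^2\gamma$.

**Proof of (P1).** In the last execution of step 1, every vertex of $K_y$ received the answer $y$, since any other answer would have been a refutation. So every vertex is within $\gamma$ of $P_y$. By convexity, the same holds for every point of $K_y$.

**All widths stay below $4\gamma$.** Fix $i<j$. Let $w^*$ be the vector $U_A(\cdot,i)-U_A(\cdot,j)$, scaled so that $\|w^*\|_\infty=1$. Let $F$ be a facet of the cube containing $w^*$. Suppose that the pair is working on $F$ with a width $s$ satisfying $2\gamma\le s\le1$.

Consider a cut at $h$ with sign $\sigma$. There is a point $p$ with $\|h-p\|_1\le\gamma$ at which the answer is a best response. Then $\sigma\langle w^*,p\rangle\le0$, so $\sigma\langle w^*,h\rangle\le\gamma$. Every $v\in F$ with $\|v-w^*\|_\infty\le s/2$ therefore satisfies
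$$\sigma\langle v,h\rangle\le\gamma+s/2\le s\le\sigma\langle w_{ij},h\rangle.$$
All these points survive the cut, and they have volume at least $(s/2)^{m-1}$.

Since $\sigma\langle w^*,h\rangle<\sigma\langle w_{ij},h\rangle$, the cutting functional is not constant on $F$. By Grünbaum's inequality, each cut multiplies the volume by at most $1-1/e<e^{-1/3}$. After $M$ cuts the volume would be less than
$$2^{m-1}(s_0/4)^m<(s/2)^{m-1},$$
which is impossible. So a width that has reached $2\gamma$ never doubles again. Widths start at $s_0\le\gamma$, and hence stay below $4\gamma$.

**Proof of (P2).** Fix $h\in\Delta$. Let $X$ be uniform on $\Delta$, and put $x=(1-\zeta/2)h+(\zeta/2)X$. Then $x\in\Delta$ and $\|x-h\|_1\le\zeta$.

Consider a slab $\{|\langle w_{ij},\cdot\rangle|<s_{ij}\}$ that meets $\Delta$. We have $s_{ij}<4\gamma\le1/2$, and $|\langle w_{ij},\cdot\rangle|=1$ at some vertex of $\Delta$. So the range of $\langle w_{ij},\cdot\rangle$ on $\Delta$ has length at least $1/2$.

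The density of a linear function of $X$ is at most $m-1$ divided by the length of its range. To see this, note that $\Delta$ contains the two cones joining any level set to a maximizer and to a minimizer. The density of $\langle w_{ij},X\rangle$ is therefore less than $2m$.

The point $x$ lies in the slab only if $\langle w_{ij},X\rangle$ lies in an interval of length $4s_{ij}/\zeta<1/(mk^2)$. This has probability less than $2/k^2$. There are fewer than $k^2/2$ slabs, so some outcome $x$ avoids them all.

At this $x$, one action of every pair beats the other. Since the algorithm stopped, some action $y$ is unbeaten at $x$. It must beat all the others, so $x\in K_y$. ∎

## Appendix B: Proof of Theorem 5.1

Constants in this appendix may depend on the game. We write $\kappa=\kappa(G)$.

### B.1 Generic games

Let $\omega_y=\max_{h\in\Delta}\min_{j\ne y}(U_A(h,y)-U_A(h,j))$. The polytope $P_y$ is empty if $\omega_y<0$ and solid if $\omega_y>0$. Adding a constant to $U_A(\cdot,y)$ shifts $\omega_y$ by that constant, so $\omega_y=0$ only on a null set.

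For fixed $U_A$, there are finitely many pairs consisting of an action and a vertex of its polytope. A tie between the values of two such pairs is a nontrivial linear equation in $U_P$. Hence almost every game is generic.

In a generic game, uniqueness of the optimum gives a constant $c_0>0$ such that
$$g(z)\ge c_0\|z\|_\infty\ \text{ on }C_{y^\star},\qquad \max_{h\in P_j}U_P(h,j)\le V^\star-c_0\ \text{ for }j\ne y^\star.\tag{6}$$
For $j\in J$, the function $d_j$ is positively homogeneous and 1-Lipschitz. The polytope $P_j$ is contained in $h^\star+C_j$ and agrees with it near $h^\star$. Therefore
$$\operatorname{dist}(h^\star+z,P_j)\ge d_j(z),\quad\text{with equality for all sufficiently small }z.\tag{7}$$
Directions in the interior of $C_{y^\star}$ have $d_j(z)>0$, so $\kappa<\infty$. If $J\ne\emptyset$, then (6) and $d_j(z)\le\|z\|_\infty$ give $\kappa>0$.

### B.2 Proof of part (b)

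We first show that, as $\epsilon\to0$,
$$W(\epsilon)\le V^\star-(\kappa-o(1))\sqrt\epsilon.\tag{8}$$
This is trivial if $\kappa=0$, so assume that $\kappa>0$. Fix $h$. If $h\in P_j$ for some $j\ne y^\star$, responding with $j$ causes a loss of at least $c_0$. Otherwise $z=h-h^\star$ lies in $C_{y^\star}$. If $g(z)\ge\kappa\sqrt\epsilon$, responding with $y^\star$ causes a large enough loss.

In the remaining case, $\|z\|_\infty=O(\sqrt\epsilon)$ by (6), and $\operatorname{dist}(h,P_j)=d_j(z)>0$ for $j\in J$ by (7). Put $q_j=\min\{\epsilon/d_j(z),1/k\}$ for $j\in J$, and put the remaining mass on $y^\star$. This $q$ is feasible, and its loss is at least
$$g(z)+(1-O(\sqrt\epsilon))\sum_{j\in J}q_ja_j.$$
If some $q_j$ equals $1/k$, the loss is $\Omega(1)$. Otherwise, by the AM–GM inequality and homogeneity, it is at least
$$(2-o(1))\Big(\epsilon\,g(z)\sum_{j\in J}a_j/d_j(z)\Big)^{1/2}\ge(\kappa-o(1))\sqrt\epsilon.$$
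All estimates are uniform in $h$, which proves (8).

Now apply Theorem 4.1 with $\epsilon=(1-5\sqrt L/A_T)\,r(T)=(1-o(1))\,r(T)$. Since $\beta\le1/2$, we have $\epsilon+5\sqrt{L/t}\le r(t)$ for all $t\le T$. Also $4\sqrt{L/T}\le r(T)=o(\sqrt{r(T)})$ for large $T$. Together with (8), this proves (b). ∎

### B.3 Proof of part (a)

Put $\epsilon=r(T)$. Fix any $\kappa'>\kappa$, and let $\mu=\kappa'\sqrt\epsilon/2$. With the default parameters,
$$\zeta,\quad\alpha,\quad\frac1{\alpha T},\quad\frac{Q\ell}T,\quad\epsilon\qquad\text{are all }o(\mu),\qquad\text{and}\quad\mu=o(\tau).$$
The commitment phase starts after at most $Q\ell=T^{2/3+o(1)}$ rounds. So the bias of each action during this phase is at most $T\epsilon+Q\ell\,r(Q\ell)=(1+o(1))T\epsilon$.

**Step 1: the estimates are accurate.** If $P_y$ is empty, so is $K_y$. Otherwise, move any point of $P_y$ a fraction $O(\zeta)$ of the way towards a deepest point of $P_y$. By Lemma 3.4(b), the result lies in $K_y$. Together with (P1), this shows that $K_y$ and $P_y$ are at Hausdorff distance $O(\zeta)$.

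By (6), for large $T$ we have $\hat y=y^\star$, and
$$\hat V=V^\star+O(\zeta),\qquad\hat h=h^\star+O(\zeta),\qquad c=h^\star+O(\tau),\qquad\hat a_j=a_j+O(\zeta)\ \ (j\in J).$$

**Step 2: the direction is nearly optimal.** Choose $z\in C_{y^\star}$ with $g(z)=1$ and $\sum_{j\in J}a_j/d_j(z)<\kappa'^2/4$. For large $T$, the point $h^\star+(\tau-\sqrt\zeta)z$ lies in $P_{y^\star}$. So some $c'\in K_{y^\star}$ lies within $O(\zeta)$ of it. This $c'$ is feasible in step 2 of Algorithm 3, because its value is at least $V^\star-\tau+\sqrt\zeta-O(\zeta)\ge\hat V-\tau$.

By (7), $\operatorname{dist}(c',K_j)\ge(1-o(1))\tau d_j(z)$ for $j\in J$. The distance is $\Omega(1)$ for the other $j\ne y^\star$. Hence $\tau\Phi(c)\le\tau\Phi(c')\le\kappa'^2/4$ for large $T$.

In particular, $\operatorname{dist}(c,K_j)=\Omega(\tau)$ for $j\in J$. Let $D_j=d_j(c-h^\star)$. By (7) and Step 1, $D_j=(1+o(1))\operatorname{dist}(c,K_j)$. Therefore
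$$\sum_{j\in J}\frac{\tau\hat a_j}{D_j}\le\frac{\kappa'^2}4+o(1).\tag{9}$$

**Step 3: calibration bounds $\sum_t u_t\theta_t$.** From now on, sums over $t$ run over the commitment phase. Let $n_j$ count the plays of $j$ in this phase, and let $E=\sum_tu_t$. Note that $u_t=0$ when $y_t=y^\star$.

Every $h_t$ is within $O(\tau)$ of $h^\star$. So (1) gives $n_j=O(T\epsilon)$ for $j\notin J\cup\{y^\star\}$. These actions contribute $O(\tau T\epsilon)$ to $\sum_tu_t\theta_t$.

For $j\in J$ with $n_j>0$, let $\bar\theta_j$ be the average of $\theta_t$ over the rounds with $y_t=j$. The average strategy in those rounds is $h^\star+(\bar\theta_j/\tau)(c-h^\star)+O(\zeta)$. By (1) and (7),
$$n_j\big(\bar\theta_jD_j/\tau-O(\zeta)\big)\le(1+o(1))T\epsilon.$$
Multiply by $\tau\hat a_j/D_j$ and sum over $J$. Using (9) and $\tau/D_j=O(1)$, we obtain
$$\sum_tu_t\theta_t\le(1+o(1))\mu^2T+O(\zeta)E.\tag{10}$$

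**Step 4: the feedback rule bounds $E$.** Let $X=\sum_tx_t$. All $u_t$ and $x_t$ lie in $[0,1]$, and summing the update rule gives $E-1/\alpha\le X\le E$.

The function $\Psi(x)=\int_0^x\min\{v,\tau\}\,dv$ has a 1-Lipschitz derivative. Since $(u_t-x_t)^2\le u_t+x_t$,
$$\Psi(x_{t+1})\le\Psi(x_t)+\alpha\theta_t(u_t-x_t)+\tfrac{\alpha^2}2(u_t+x_t).$$
Summing, and using $\Psi\ge0=\Psi(0)$, gives
$$\sum_tx_t\theta_t\le\sum_tu_t\theta_t+\alpha E.$$
As $\mu\le\tau/2$, we have $x\min\{x,\tau\}\ge2\mu x-\mu^2$ for all $x\ge0$. Combining these inequalities with (10),
$$2\mu(E-1/\alpha)-\mu^2T\le(1+o(1))\mu^2T+o(\mu)E.$$
Hence $E\le(1+o(1))\mu T$.

**Step 5: adding the losses.** Relative to $\hat V$, a round with $y_t=y^\star$ loses at most $\theta_t\le x_t$. Every other round loses at most $u_t+O(\tau)$, and there are $O(E+T\epsilon)$ such rounds. Including exploration, the total regret is at most
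$$X+E+O(\tau)(E+T\epsilon)+O(\zeta T)+Q\ell\le(2+o(1))\mu T=(\kappa'+o(1))\,T\sqrt\epsilon.$$
Since $\kappa'>\kappa$ was arbitrary, part (a) follows. ∎

## Appendix C: Proof of Proposition 4.3

Partition the principal's actions into groups $\Gamma_1,\dots,\Gamma_d$, each of size at least $\lfloor m/d\rfloor$. Write $h(S)$ for the mass that $h$ puts on a set $S$, and let $\xi=1/(4d^2)$. In all games below, $U_P(h,y)=\mathbf 1\{y=k\}$.

In the *reference game*, $U_A(h,j)=h(\Gamma_j)$ for $j\le d$, and $U_A(h,j)=-j$ for $j>d$. Action $k$ is never played in this game. For each set $v$ containing one action from every group, let $G_v$ be the same game except that
$$U_A(h,k)=h(v)/d+\xi.$$
Let $H_v$ be the polytope of action $k$ in $G_v$.

*The sets $H_v$ have large radius.* If $\bar v$ is the uniform distribution on $v$, then $H_v\supseteq(1-\xi)\bar v+\xi\Delta$. The simplex has radius $1/m$, so $H_v$ has radius at least $\xi/m$.

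*The sets $H_v$ are disjoint.* Let $h\in H_v$. Since $\max_jh(\Gamma_j)\ge1/d$, we have $h(v)\ge1-\frac1{4d}$. Every group has mass at most $1/d+\xi$, so every group has mass at least $1-(d-1)(1/d+\xi)>\frac3{4d}$. Suppose also that $h\in H_{v'}$, where $v$ and $v'$ differ in $\Gamma_j$. Each action of $\Gamma_j$ lies outside $v$ or outside $v'$. Then $h(\Gamma_j)\le\frac2{4d}$, a contradiction.

*The agent.* In $G_v$, he runs the agent of Theorem 4.1 for the reference game, with $\epsilon=0$. The first time it proposes a forecast in $H_v$, he discards that forecast and starts the agent of Theorem 4.1 for $G_v$, again with $\epsilon=0$. Outside $H_v$ the two games have the same best responses. Every interval splits into at most two pieces, one for each forecaster. So with probability at least $1-2\delta$, the play is adaptively calibrated with rate $10\sqrt{L/t}$.

Couple each of these plays with the play in the reference game. There, the $T$ forecasts meet at most $T$ of the disjoint sets $H_v$, of which there are at least $\lfloor m/d\rfloor^d\ge2T$. So some $H_v$ is met with probability at most $1/2$. In that game $G_v$, with probability at least $1/2$ the agent never plays $k$, and the principal earns nothing. ∎
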